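\documentclass[10pt,a4paper,oneside]{amsproc}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{{\mathbb F}_q}
\def\Fp{{\mathbb F}_p}
\def\Fbar{\bar{\mathbb F}_q}
\def\FF{{\mathbb F}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\X{{\mathcal X}}

\begin{document}

\title[Rational points on hypersurfaces of large dimension]{Maximum number of $\Fq$-rational points on nonsingular hypersurfaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a bound of St\"ohr--Voloch type for nonsingular hypersurfaces of degree $d<q$ in $\PP^m$ over $\Fq$. Over a prime field it shows that the maximum number of rational points is asymptotic to $p^{m-1}$ whenever $d\le p^{1-\varepsilon}$ and $m\ge 3d/\varepsilon$. Deligne's theorem gives this only for $d<\sqrt p+1$, and the bounds of Homma and Kim are larger by a factor of about $d-1$. For $d\le\gamma p$ with $\gamma<1$, we show that the hypersurface contains a proportion $O((\log m/m)^{1-\gamma}+p^{\gamma-1})$ of the points of $\PP^m(\Fp)$. For $d=(p-1)/2$ and $m\le p$ this is optimal up to the logarithm.
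\end{abstract}

\maketitle

\section{Introduction}

Let $\Fq$ be a finite field of characteristic $p$, with algebraic closure $\Fbar$, and write $\theta_q(j)=1+q+\dots+q^j$. For integers $m\ge2$ and $d\ge 2$, let $N_q(m,d)$ be the largest number of $\Fq$-rational points on a nonsingular hypersurface of degree $d$ in $\PP^m$ defined over $\Fq$. This article is about the following question.

\begin{question}\label{ques}
How large is $N_q(m,d)$?
\end{question}

We assume throughout that $d<q$. If $d$ is small compared with $\sqrt q$ and $m$ is large, then Deligne's theorem \cite{De} shows that $N_q(m,d)$ is close to $q^{m-1}$. That estimate is of little use once $d$ passes $\sqrt q+1$. For odd $m$, Homma and Kim \cite{HK} proved that
\begin{equation}\label{odd}
N_q(m,d)\le\theta_q\big(\tfrac{m-1}{2}\big)\big((d-1)q^{\frac{m-1}{2}}+1\big),
\end{equation}
and for even $m\ge4$ they conjectured that
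\begin{equation}\label{even}
N_q(m,d)\le\theta_q\big(\tfrac m2-1\big)\big((d-1)q^{\frac m2}+1\big).
\end{equation}
Datta \cite{Da} established \eqref{even} for $m=4$, $d\le q$ and $(d,q)\ne(4,4)$, and Tironi \cite{Ti} for all even $m\ge 4$ and $d\le q$. Both bounds are attained by quadrics and by Hermitian hypersurfaces. In every dimension they exceed $(d-1)q^{m-1}$, so they are not far from the bound $dq^{m-1}+\theta_q(m-2)$, which needs no hypothesis of nonsingularity.

More is known for curves and surfaces over a prime field. St\"ohr and Voloch \cite{SV} proved that $N_p(2,d)\le d(d+p-1)/2$, and Voloch \cite{V} proved for $d>2$ that
$$N_p(3,d)\le\frac{d(d+p-1)(d+2p-2)}{6}+d(11d-24)(p+1).$$
The second term accounts for the lines on the surface. A recent refinement is due to Aubry and Voloch \cite{AV}. At the other extreme, Weyl differencing as in Birch's work \cite{B} applies to all $d<p$, but it requires $m$ to be exponentially large in $d$.

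We show that over a prime field the bounds \eqref{odd} and \eqref{even} have the wrong order of magnitude in large dimension, and we answer Question \ref{ques} asymptotically far beyond the range of Deligne's theorem.

\begin{theorem}\label{prime}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] If $2\le d<p/2$ and $m+1\ge 2d\log p/\log(p/2d)$, then
$$\theta_p(m-1)\le N_p(m,d)\le\Big(d^{\,d/p}+\frac1p\Big)\frac{\theta_p(m)}{p}.$$
In particular, for fixed $0<\varepsilon<1$ we have $N_p(m,d)\sim p^{m-1}$ as $p\to\infty$, uniformly for $d\le p^{1-\varepsilon}$ and $m\ge3d/\varepsilon$.
\item[(b)] For each $0<\gamma<1$ there is a constant $C(\gamma)$ such that, for $2\le d\le\gamma p$ and $m\ge2$,
$$N_p(m,d)\le C(\gamma)\,\frac{d\,p^{m-1}}{\min\{d,\ m/\log m\}^{1-d/p}}\le C(\gamma)\Big(\Big(\frac{\log m}{m}\Big)^{1-\gamma}+p^{\gamma-1}\Big)p^m.$$
\item[(c)] There are absolute constants $C_1,C_2>0$ such that, for $p\ge5$ and $2\le m\le p$,
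$$C_1\,\frac{p^m}{\sqrt m}\le N_p\Big(m,\frac{p-1}{2}\Big)\le C_2\,\frac{p^m\sqrt{\log m}}{\sqrt m}.$$
\end{enumerate}
\end{theorem}

The three upper bounds come from one inequality, Theorem \ref{main}, which holds over every finite field and allows singularities. For a prime field, and for $k\le d$ with $2k\le m+3$, it gives
$$\frac{N_p(m,d)}{\theta_p(m)}\le\frac{d(d+p-1)\cdots(d+(k-1)(p-1))}{k!\,p^k}+\sum_{r=0}^{2k-2}\binom{m+1}{r}k^r\Big(\frac{d-1}{p}\Big)^{m+1-r}.$$
The first term continues the sequence begun by the bounds for curves and surfaces. The second is exponentially small in $m$ when $k$ and $\gamma$ are fixed and $d\le\gamma p$. Over other fields the main term depends on the base $p$ digits of $d$, and it is asymptotically attained in two families (Proposition \ref{sharp}).

The proof uses Stepanov's method \cite{St} in the geometric form of \cite{SV,V}. The auxiliary polynomials are the Taylor polynomials of the equation at a point, evaluated at the Frobenius image of that point. Those of orders one and two are essentially the ones used in \cite{SV} and \cite{V}. The difficulty in higher dimension is that these polynomials need not intersect properly. Voloch handles this for surfaces by showing that the excess components are lines. We do not try to identify the excess components. Instead we count the rational points at which the lines of high contact form too large a family, and show that such points are rare. Lines of high contact have been studied from a geometric point of view in \cite{La,PRST,BM}. The idea of controlling the Taylor terms of a nonsingular hypersurface through their singular loci appears in the work of Beheshti and Riedl \cite{BR}, and our dimension estimate is a variant of Birch's restriction to the diagonal \cite{B}.

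Section \ref{sec:prel} fixes notation and collects the facts we quote. Section \ref{sec:deg} bounds the number of exceptional points. Section \ref{sec:main} contains the main inequality, its consequences, and a comparison with the earlier bounds.

\section{Preliminaries}\label{sec:prel}

All varieties are taken over $\Fbar$, and so are all general choices. We write $V(u_1,\dots,u_s)$ for the set of common zeros of polynomials $u_1,\dots,u_s$. We begin with two classical estimates.

\begin{theorem}[Serre \cite{Se}, S{\o}rensen \cite{So}]\label{SS}
A hypersurface $\X\subset\PP^m$ of degree $d\le q$ defined over $\Fq$ satisfies $|\X(\Fq)|\le dq^{m-1}+\theta_q(m-2)$.
\end{theorem}

\begin{theorem}[Deligne \cite{De}]\label{del}
A nonsingular hypersurface $\X\subset\PP^m$ of degree $d$ defined over $\Fq$ satisfies
$$\big|\,|\X(\Fq)|-\theta_q(m-1)\big|\le\frac{d-1}{d}\big((d-1)^m-(-1)^m\big)q^{\frac{m-1}{2}}.$$
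\end{theorem}

We need two standard facts from intersection theory. Part (a) below is B\'ezout's inequality on $\PP^n\times\PP^r$; see \cite[\S12.2]{F}. For part (b), see \cite[\S12.4]{F}.

\begin{theorem}\label{bez}
\
\begin{enumerate}
\item[(a)] Let $u_1,\dots,u_{n+r}$ be polynomials on $\AA^n\times\AA^r$, where $u_i$ has degree at most $a_i$ in the first $n$ variables and at most $b_i$ in the last $r$. The sum of the intersection multiplicities at their isolated common zeros is at most the coefficient of $\alpha^n\beta^r$ in $\prod_i(a_i\alpha+b_i\beta)$. For $r=0$ this is $\prod_i a_i$.
\item[(b)] Let $u_1,\dots,u_n$ be polynomials on $\AA^n$ that vanish at $P$ to orders $e_1,\dots,e_n\ge1$. If their initial forms at $P$ have no nontrivial common zero, then $P$ is an isolated common zero of multiplicity $e_1\cdots e_n$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{general}
Let $Y$ be a locally closed subset of an affine space, with $\dim Y\le a$. Let $S$ be a finite set of isolated points of $Y\cap V(u_1,\dots,u_s)$. If $u'_1,\dots,u'_a$ are general linear combinations of $u_1,\dots,u_s$, then every point of $S$ is an isolated point of $Y\cap V(u'_1,\dots,u'_a)$.
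\end{lemma}

\begin{proof}
A component of $Y\cap V(u'_1,\dots,u'_i)$ that has positive dimension and meets $S$ is not contained in $V(u_1,\dots,u_s)$. So a general $u'_{i+1}$ does not vanish identically on it. Hence the dimension at each point of $S$ drops at every step until it is zero.
\end{proof}

From now on $n=m+1$, and $\X\subset\PP^m$ is the hypersurface defined by a form $F\in\Fq[x_1,\dots,x_n]$ of degree $d$, with $2\le d<q$. We write $\nabla F$ for the vector of partial derivatives of $F$.

\begin{definition}
The \emph{Birch rank} of $\X$ is the codimension of $V(\nabla F)$ in $\AA^n$.
\end{definition}

The Birch rank is at most $n$. The cone over the singular locus of $\X$ is $V(\nabla F)\cap V(F)$, so the Birch rank is at least $m-1-\dim\operatorname{Sing}\X$, where $\dim\emptyset=-1$. Thus a nonsingular hypersurface has Birch rank at least $m$. If moreover $p\nmid d$, its Birch rank is $m+1$, by Euler's identity.

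Define polynomials $F_j$ and vectors of polynomials $G_j$ in $x,v\in\AA^n$ by
$$F(x+tv)=\sum_{j=0}^dF_j(x,v)\,t^j,\qquad(\nabla F)(x+tv)=\sum_{j=0}^{d-1}G_j(x,v)\,t^j.$$
Then $F_j$ is bihomogeneous of bidegree $(d-j,j)$, and the $n$ entries of $G_j$ are bihomogeneous of bidegree $(d-1-j,j)$. Differentiating the first expansion with respect to $v$, and putting $v=\tau x$ in the second, gives
\begin{equation}\label{ident}
\nabla_vF_{j+1}(x,v)=G_j(x,v),\qquad G_j(x,\tau x)=\binom{d-1}{j}\tau^j\,\nabla F(x).
\end{equation}

\begin{definition}
A nonempty set $J$ of nonnegative integers is \emph{admissible} if $p\nmid\binom{d-1}{j}$ for all $j\in J$.
\end{definition}

\begin{remark}\label{lucas}
An admissible set is contained in $\{0,\dots,d-1\}$. Let $\kappa=ap^s$, with $1\le a\le p-1$, be the lowest nonzero term in the base $p$ expansion of $d$. The last $s+1$ digits of $d-1$ are $a-1,p-1,\dots,p-1$. By Lucas's theorem, $\{0,1,\dots,k-1\}$ is therefore admissible for $1\le k\le\kappa$. If $d<p$, and in particular over a prime field, then $\kappa=d$.
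\end{remark}

Finally, we put
$$h(x)=(x_1^q-x_1,\dots,x_n^q-x_n).$$
The set of zeros of $h$ is $\Fq^n$, and the Jacobian matrix of $h$ is minus the identity.

\section{An upper bound on the number of degenerate points}\label{sec:deg}

Fix an admissible set $J$ with $k\le n$ elements. For $P\in\AA^n$, consider the cone
$$Z_P=\{v\in\AA^n\mid F_{j+1}(P,v)=0\text{ for all }j\in J\}.$$
When $F(P)=0$ and $J=\{0,\dots,k-1\}$, it consists of the directions of the lines having contact of order at least $k+1$ with $V(F)$ at $P$. We always have $\dim Z_P\ge n-k$, and we call $P$ \emph{degenerate} if $\dim Z_P>n-k$.

\begin{theorem}\label{deg}
Suppose that $\X$ has Birch rank at least $\sigma$, and that $2k-2\le\sigma$. Let $b=1+\max J$. Then the number of degenerate points in $\Fq^n$ is at most
$$\sum_{r=0}^{2k-2}\binom{\sigma}{r}\,b^r\,(d-1)^{\sigma-r}q^{\,n-\sigma+r}.$$
\end{theorem}

The proof rests on the set
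$$\Sigma=\Big\{(x,v,\lambda)\in\AA^n\times\AA^n\times(\AA^k\setminus\{0\})\ \Big|\ \sum_{j\in J}\lambda_jG_j(x,v)=0\Big\},$$
where the coordinates of $\lambda$ are indexed by $J$. We write $\Sigma_P\subset\AA^{n+k}$ for its fibre over $x=P$. The first lemma says that $\Sigma$ is small, although its fibres over degenerate points are large.

\begin{lemma}\label{dim}
Suppose that $\X$ has Birch rank at least $\sigma$. Then:
\begin{enumerate}
\item[(a)] $\dim\Sigma\le 2n+k-\sigma$;
\item[(b)] if $P$ is degenerate, then $\dim\Sigma_P\ge(n+k)-(2k-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\lambda\ne0$, and let $V_\lambda\subset\AA^{2n}$ be the fibre of $\Sigma$ over $\lambda$. It is defined by forms of degree $d-1$ in $(x,v)$, so each of its components contains the origin. Since $J$ is admissible, the polynomial
$$\phi(\tau)=\sum_{j\in J}\lambda_j\binom{d-1}{j}\tau^j$$
is not zero. Choose $\tau\in\Fbar$ with $\phi(\tau)\ne0$. By \eqref{ident}, the intersection of $V_\lambda$ with the linear space $v=\tau x$ is defined there by $\phi(\tau)\nabla F(x)=0$. So this intersection has dimension at most $n-\sigma$. The linear space has codimension $n$ and meets every component of $V_\lambda$, whence $\dim V_\lambda\le2n-\sigma$. Letting $\lambda$ vary proves (a).

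(b) Let $W$ be an irreducible component of $Z_P$ of dimension at least $n-k+1$, and let $v$ be a nonsingular point of $W$. For $j\in J$ the form $F_{j+1}(P,\cdot)$ vanishes on $W$. Its gradient at $v$, which is $G_j(P,v)$ by \eqref{ident}, therefore annihilates the tangent space $T_vW$. These $k$ vectors lie in a space of dimension at most $k-1$, so they are linearly dependent. Thus the fibre of $\Sigma_P$ over each such $v$ has dimension at least one, and $\dim\Sigma_P\ge n-k+2$.
\end{proof}

The next lemma converts this information into a count. It treats the two groups of variables separately, so that the degree $d$ and the much smaller degree $b$ are not mixed.

\begin{lemma}\label{count}
Let $U\subset\AA^N$ be open. Let $E_1,\dots,E_s$ be polynomials in $(x,z)\in\AA^n\times\AA^N$, of degree at most $D$ in $x$ and at most $b$ in $z$. Let $\Sigma$ be their set of common zeros in $\AA^n\times U$, with fibres $\Sigma_P\subset U$. Suppose that $\dim\Sigma\le n+N-\sigma$, where $0\le\sigma\le n$. Then, for $0\le r\le\min\{\sigma,N\}$,
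$$\#\{P\in\Fq^n\mid\dim\Sigma_P=N-r\}\le\binom{\sigma}{r}\,b^rD^{\sigma-r}q^{\,n-\sigma+r}.$$
\end{lemma}

\begin{proof}
Let $B$ be the set to be counted, and put $a=n-\sigma+r$, so that $0\le a\le n$. Let $L\subset\AA^N$ be defined by $N-r$ general polynomials of degree one in $z$. Then $L\cong\AA^r$, and $L\cap\Sigma_P$ is finite and nonempty for each of the finitely many $P\in B$. A general polynomial of degree one in $z$ does not vanish identically on a given irreducible subset of $\AA^n\times\AA^N$, because its constant term is general. Hence $\Sigma'=\Sigma\cap(\AA^n\times L)$ has dimension at most $a$.

For each $P\in B$ choose $z_P\in L\cap\Sigma_P$, and let $S=\{(P,z_P)\mid P\in B\}$. The points of $S$ are isolated in $\Sigma'\cap V(h(x))$. By Lemma \ref{general}, there are linearly independent linear forms $\ell_1,\dots,\ell_a$ such that the points of $S$ are isolated in $\Sigma'\cap Y$, where
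$$Y=V\big(\ell_1(h(x)),\dots,\ell_a(h(x))\big)\subset\AA^n\times L.$$
Since the Jacobian matrix of $h$ is invertible, $Y$ has dimension $n+r-a=\sigma$. As $U$ is open, the points of $S$ are isolated in $Y\cap V(E_1,\dots,E_s)$. A second application of Lemma \ref{general} gives linear combinations $E'_1,\dots,E'_\sigma$ of the $E_i$ such that the points of $S$ are isolated in $Y\cap V(E'_1,\dots,E'_\sigma)$.

Thus $S$ consists of isolated common zeros of $\sigma+a=n+r$ polynomials on $\AA^n\times L$. Of these, $\sigma$ have bidegree at most $(D,b)$ and $a$ have bidegree at most $(q,0)$. By Theorem \ref{bez}(a), $|B|=|S|$ is at most the coefficient of $\alpha^n\beta^r$ in $(D\alpha+b\beta)^\sigma(q\alpha)^a$, which is the stated number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
We apply Lemma \ref{count} with $z=(v,\lambda)$, $N=n+k$ and $U=\{\lambda\ne0\}$, taking for the $E_i$ the entries of $\sum_{j\in J}\lambda_jG_j(x,v)$. They have degree at most $d-1$ in $x$ and at most $b$ in $z$. The hypothesis on $\dim\Sigma$ is Lemma \ref{dim}(a). By Lemma \ref{dim}(b), every degenerate point $P$ has $\dim\Sigma_P=N-r$ for some $0\le r\le2k-2$. Summing over $r$ finishes the proof.
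\end{proof}

\section{Main result}\label{sec:main}

For $0\le j\le d-1$ we define the auxiliary polynomial
$$T_j(x)=\sum_{i=0}^jF_i\big(x,h(x)\big).$$

\begin{lemma}\label{aux}
The degree of $T_j$ is at most $d+j(q-1)$. If $P\in\Fq^n$ and $F(P)=0$, then
$$T_j(P+u)\equiv(-1)^jF_{j+1}(P,u)\pmod{(u_1,\dots,u_n)^{j+2}}.$$
\end{lemma}

\begin{proof}
The polynomial $F_i(x,h(x))$ has degree at most $(d-i)+iq$, which gives the first claim. Since $F$ has coefficients in $\Fq$, we have $F(x+h(x))=F(x)^q$, and therefore
$$T_j(x)=F(x)^q-\sum_{i=j+1}^dF_i\big(x,h(x)\big).$$
Put $x=P+u$. Then $F(x)^q$ vanishes to order at least $q\ge j+2$ at $u=0$. Also $h(P+u)=h(u)$ is $-u$ up to terms of order $q$, so
$$F_i\big(P+u,h(u)\big)\equiv(-1)^iF_i(P,u)\pmod{(u_1,\dots,u_n)^{i+1}}.$$
Only the term $i=j+1$ survives modulo $(u_1,\dots,u_n)^{j+2}$.
\end{proof}

\begin{theorem}\label{main}
Let $\X\subset\PP^m$ be a hypersurface of degree $d$ defined over $\Fq$, where $2\le d<q$, and suppose that $\X$ has Birch rank at least $\sigma$. Let $J$ be an admissible set with $k$ elements, where $2k-2\le\sigma$, and put $b=1+\max J$. Then
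\begin{equation}\label{bound}
\frac{|\X(\Fq)|}{\theta_q(m)}\le\prod_{j\in J}\frac{d+j(q-1)}{(j+1)q}+\sum_{r=0}^{2k-2}\binom{\sigma}{r}\,b^r\Big(\frac{d-1}{q}\Big)^{\sigma-r}.
\end{equation}
If $\X$ is nonsingular, one may take $\sigma=m$, and $\sigma=m+1$ when $p\nmid d$.
\end{theorem}

\begin{proof}
We have $k\le n$, because $2k-2\le\sigma\le n$ and $n\ge3$. Let $A$ be the set of zeros of $F$ in $\Fq^n$ that are not degenerate. For $P\in A$ the cone $Z_P$ has dimension $n-k$. Since $A$ is finite, we can choose linear forms $\ell_1,\dots,\ell_{n-k}$ over $\Fbar$ such that
$$Z_P\cap V(\ell_1,\dots,\ell_{n-k})=\{0\}\quad\text{for all }P\in A.$$
Consider the $n$ polynomials
$$T_j(x)\quad(j\in J),\qquad\ell_i(h(x))\quad(1\le i\le n-k).$$
Let $P\in A$. None of the forms $F_{j+1}(P,\cdot)$ with $j\in J$ is zero, as $\dim Z_P=n-k$. By Lemma \ref{aux}, the initial forms at $P$ of our $n$ polynomials are, up to sign, the $F_{j+1}(P,\cdot)$ and the $\ell_i$. These have no nontrivial common zero. By Theorem \ref{bez}(b), $P$ is an isolated common zero of multiplicity $\prod_{j\in J}(j+1)$. Theorem \ref{bez}(a) now gives
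$$|A|\prod_{j\in J}(j+1)\le q^{n-k}\prod_{j\in J}\big(d+j(q-1)\big).$$
So $|A|/q^n$ is at most the product in \eqref{bound}. By Theorem \ref{deg}, the number of degenerate points in $\Fq^n$, divided by $q^n$, is at most the sum in \eqref{bound}. Finally, $F$ has $(q-1)|\X(\Fq)|+1$ zeros in $\Fq^n$, and
$$\frac{|\X(\Fq)|}{\theta_q(m)}=\frac{(q-1)|\X(\Fq)|}{q^n-1}\le\frac{(q-1)|\X(\Fq)|+1}{q^n}.\qedhere$$
\end{proof}

For $J=\{0,\dots,k-1\}$ with $k\le d$, the product in \eqref{bound} equals
\begin{equation}\label{Pi}
\Pi_k=\frac{d}{kq}\prod_{j=1}^{k-1}\Big(1+\frac{d-j}{jq}\Big).
\end{equation}
We have $\sum_{j=1}^{k-1}(d-j)/j\le d(1+\log k)$ and $\sum_{j=1}^{d-1}(d-j)/j=d\sum_{j=2}^d1/j\le d\log d$. Hence
\begin{equation}\label{est}
\Pi_k\le3\,\frac dq\,k^{d/q-1}\qquad\text{and}\qquad\Pi_d\le\frac{d^{\,d/q}}{q}.
\end{equation}

\begin{theorem}\label{decay}
For each $0<\gamma<1$ there is a constant $C(\gamma)$ with the following property. Let $\X\subset\PP^m$ be a hypersurface defined over $\Fq$, of degree $d$ with $2\le d\le\gamma q$, and of Birch rank at least $\sigma\ge2$. Let $\kappa$ be as in Remark \ref{lucas}, and put $K=\min\{\kappa,\sigma/\log\sigma\}$. Then
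$$|\X(\Fq)|\le C(\gamma)\,d\,q^{m-1}K^{d/q-1}.$$
\end{theorem}

\begin{proof}
If $\sigma$ is bounded in terms of $\gamma$, then so is $K$, and Theorem \ref{SS} suffices. We may therefore assume that $\sigma$ is large in terms of $\gamma$. Put
$$c=\frac dq,\qquad\eta=\min\Big\{1,\frac1{10}\log\frac1\gamma\Big\},\qquad k=\min\Big\{\kappa,\Big\lceil\frac{\eta\sigma}{\log\sigma}\Big\rceil\Big\}.$$
Then $k\ge\eta K$ and $2k\le\sigma$. We apply Theorem \ref{main} with $J=\{0,\dots,k-1\}$, so that $b=k\le\sigma$. For $r\le2k-2$ we have $\binom\sigma rb^r\le\sigma^{2r}$ and $c^{\sigma-r}\le c\,\gamma^{\sigma-1-r}$. The sum in \eqref{bound} is therefore at most $c\,\gamma^{\sigma-1}(\sigma^2/\gamma)^{2k}$.

As $\sigma\to\infty$ we have $2k\log(\sigma^2/\gamma)\le(4\eta+o(1))\sigma$, and $4\eta\le\frac25\log(1/\gamma)$. So, for large $\sigma$, the sum is at most
$$c\,\gamma^{\sigma/2}\le c/\sigma\le c\,k^{c-1}.$$
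Combining this with \eqref{est} and $\theta_q(m)\le2q^m$, we get
$$|\X(\Fq)|\le8\,dq^{m-1}k^{c-1}\le8\eta^{-1}dq^{m-1}K^{c-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
(a) The hypothesis implies $n\ge2d$. We apply Theorem \ref{main} with $\sigma=n$ and $J=\{0,\dots,d-1\}$, so that $k=b=d$. The sum in \eqref{bound} is at most
$$\Big(\frac dp\Big)^n\sum_{r=0}^{2d-2}\binom nr p^r\le\Big(\frac{2d}{p}\Big)^np^{2d-2}\le p^{-2},$$
where the last step is the hypothesis on $m$. With \eqref{est}, this gives the upper bound.

For the lower bound, we average the number of zeros in $\Fp^n$ of $a_1x_1^d+\dots+a_nx_n^d$ over all $a\in(\Fp^*)^n$. Each of these forms defines a nonsingular hypersurface. The average is
$$\frac1p\sum_\psi\Big(\frac1{p-1}\sum_{t\in\Fp^*}\sum_{y\in\Fp}\psi(ty^d)\Big)^n,$$
where $\psi$ runs over the additive characters of $\Fp$. For nontrivial $\psi$ the inner double sum is $(p-1)-(p-1)=0$. So the average is $p^{n-1}$, and one of the hypersurfaces has at least $\theta_p(m-1)$ points.

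If $d\le p^{1-\varepsilon}$ and $p\ge2^{3/\varepsilon}$, then $\log(p/2d)\ge\frac23\varepsilon\log p$, so the hypothesis holds for $m\ge3d/\varepsilon$. In this range $d^{\,d/p}\to1$ uniformly as $p\to\infty$, which proves the last assertion of (a).

(b) The first inequality is Theorem \ref{decay} with $\sigma=m$ and $\kappa=d$. For the second, note that $(d/p)K^{d/p-1}$ is at most $p^{\gamma-1}$ if $K=d$, and at most $(\log m/m)^{1-\gamma}$ if $K=m/\log m$.

(c) The upper bound is (b) with $\gamma=1/2$, since $m\le p$. For the lower bound, let $d=(p-1)/2$. On $\Fp^*$ the function $y^d$ takes each of the values $\pm1$ exactly $d$ times. If $n$ is even, then $x_1^d+\dots+x_n^d$ has at least $\binom{n}{n/2}d^n$ zeros in $(\Fp^*)^n$. If $n$ is odd, then $x_1^d+\dots+x_{n-1}^d+2x_n^d$ has at least $\binom{n-1}{(n+1)/2}d^n$ such zeros. Both binomial coefficients are at least a constant times $2^n/\sqrt n$. So in either case we have a nonsingular hypersurface with at least a constant times $(p-1)^m/\sqrt m$ points. It remains to note that $(p-1)^m\ge p^m/4$ for $m\le p$.
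\end{proof}

Over a field with proper subfields, the conclusions of Theorem \ref{prime} can fail. The next proposition gives two families in which they do, and in which the product in \eqref{bound} still gives the true asymptotic value.

\begin{proposition}\label{sharp}
\
\begin{enumerate}
\item[(a)] Fix $a\ge1$ and $m\ge\max\{2,2a-1\}$. As $q\to\infty$ through squares of characteristic $p>a$,
$$N_q\big(m,a(\sqrt q+1)\big)\sim q^{m-1/2}.$$
\item[(b)] Fix a prime power $Q\ge3$, and let $q=Q^e$ and $d=(q-1)/(Q-1)$. Then $N_q(m,d)/\theta_q(m)\to1/Q$ as $\min\{m,e\}\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts $p\nmid d$. So we may take $\sigma=n$, and the Fermat hypersurface $x_1^d+\dots+x_n^d=0$ is nonsingular.

(a) Here $\kappa=a$, and we take $J=\{0,\dots,a-1\}$. By \eqref{Pi}, $\Pi_a\sim q^{-1/2}$. Since $n-(2a-2)\ge2$, the sum in \eqref{bound} is $O(q^{-1})$. This proves the upper bound.

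By Theorem \ref{del}, the equation $y_1^a+\dots+y_n^a=0$ has $(1+o(1))q^{m/2}$ solutions over $\FF_{\sqrt q}$. Only $O(q^{(m-1)/2})$ of them have a zero coordinate. Each of the others comes from $(\sqrt q+1)^n$ points $x\in\Fq^n$ through the norm maps $y_i=x_i^{\sqrt q+1}$. Hence the Fermat hypersurface has at least $(1+o(1))q^{m-1/2}$ points.

(b) Fix $s\ge1$ and let $e>s$. Let $I_s$ be the set of the $2^s$ subset sums of $1,Q,\dots,Q^{s-1}$, and let $J=\{Qi\mid i\in I_s\}$. Since $d-1=Q+\dots+Q^{e-1}$, Lucas's theorem shows that $J$ is admissible. As $(d-1)/q<1/2$, the sum in \eqref{bound} tends to $0$ as $m\to\infty$, uniformly in $e$. With $c=1/(Q-1)$, the product in \eqref{bound} is at most $\prod_{j\in J}(j+c)/(j+1)$.

The set $I_{s+1}$ is the disjoint union of $J$ and $1+J$, and also of $I_s$ and $Q^s+I_s$. We use these two decompositions to compute $\prod_{i\in I_{s+1}}(i+c)$, noting that $Qi+1+c=Q(i+c)$, and to compute the product of the nonzero elements of $I_{s+1}$. After cancellation we obtain
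$$Q^{2^s}\prod_{j\in J}(j+c)=\prod_{i\in I_s}(i+Q^s+c),\qquad Q^{2^s-1}\prod_{j\in J}(j+1)=\prod_{i\in I_s}(i+Q^s).$$
Therefore
$$\prod_{j\in J}\frac{j+c}{j+1}=\frac1Q\prod_{i\in I_s}\Big(1+\frac{c}{i+Q^s}\Big)\le\frac1Q\exp\big(c\,(2/Q)^s\big).$$
Letting $s\to\infty$ proves the upper bound.

For the lower bound, note that $y\mapsto y^d$ is the norm from $\Fq$ to $\FF_Q$. Thus $\sum_{y\in\Fq}\psi(y^d)=1-d$ for every nontrivial additive character $\psi$ of $\FF_Q$. The Fermat form therefore has $\big(q^n+(Q-1)(1-d)^n\big)/Q$ zeros in $\Fq^n$, and this is $(1/Q+o(1))q^n$.
\end{proof}

For instance, take $d=(q-1)/2$ and let $m$ and $q$ tend to infinity. The largest proportion of points on a nonsingular hypersurface tends to $1/3$ if $q$ runs through powers of $3$. It tends to $0$ if $q$ runs through primes.

\begin{remark}
Theorem \ref{decay} can be read as an inverse theorem that is uniform in the degree. Suppose that a hypersurface over $\Fp$ of degree at most $\gamma p$ contains a proportion $\delta>C(\gamma)p^{\gamma-1}$ of the points of $\PP^m(\Fp)$. Then its Birch rank, and hence the codimension of its singular locus, is bounded in terms of $\gamma$ and $\delta$ alone. Indeed, the computation in the proof of Theorem \ref{prime}(b) rules out $K=d$, and so $\delta\le C(\gamma)(\log\sigma/\sigma)^{1-\gamma}$.
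\end{remark}

\begin{remark}
We have not been able to remove the factor $\sqrt{\log m}$ from Theorem \ref{prime}(c). It comes from the factor $b^r$ in \eqref{bound}, which limits $k$ to the order of $m/\log m$. For $d=(p-1)/2$ we have $\Pi_k=(1-1/p)^k\binom{2k}{k}4^{-k}$. As $p\to\infty$, this has the same limit as the proportion of points on the Fermat hypersurface in $\PP^{2k-1}$. So if the sum in \eqref{bound} could be dropped for $k=(m+1)/2$, then the Fermat hypersurface of degree $(p-1)/2$ would be asymptotically extremal for every odd $m$. We leave this as a question.
\end{remark}

We end with a comparison between Theorem \ref{main} and the earlier bounds.

\begin{remark}
Let $p$ be a large prime, $d=\lfloor p^{2/3}\rfloor$ and $m\ge9d$. The upper bound of Theorem \ref{del} exceeds the total number of points of $\PP^m(\Fp)$. Theorem \ref{SS} and the bounds \eqref{odd} and \eqref{even} all give $(1+o(1))p^{m-1/3}$. By Theorem \ref{prime}(a), the true value of $N_p(m,d)$ is $(1+o(1))p^{m-1}$. On the other hand, Theorem \ref{main} is not meant to compete with \cite{SV,V,AV} for curves and surfaces, and unlike Theorem \ref{del} it gives no lower bound for an individual hypersurface.
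\end{remark}

\end{document}
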